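# Mañé's theorem for meromorphic functions with finitely many singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a transcendental entire or meromorphic function with finitely many singular values. We prove that every Cremer cycle of $f$, and every boundary component of a Siegel disc or Herman ring, lies in the $\omega$-limit set of a recurrent singular value. Asymptotic values, unbounded singular orbits and critical points of unbounded multiplicity are all allowed.

We also extend Mañé's results on hyperbolic sets and on pullbacks of bounded degree, without assuming that the postsingular set is bounded. Finally, we give a version for functions with infinitely many singular values.

## 1. Introduction

Let $f:\mathbb C\to\hat{\mathbb C}$ be a transcendental meromorphic function, possibly entire, with Fatou set $F(f)$ and Julia set $J(f)$. A *Cremer point* is an irrationally indifferent periodic point in $J(f)$, and a *rotation domain* is a Siegel disc or a Herman ring. It is classical that Cremer points and boundaries of rotation domains lie in the closure of the orbits of the singular values. (Definitions are collected at the end of this section.)

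For rational maps, Mañé [M] proved much more: these sets are accumulated by the orbit of a *recurrent* critical point. He deduced this from a statement about pullbacks. Near a point of the Julia set that is neither parabolic nor accumulated by a recurrent critical orbit, all pullbacks of a small disc have bounded degree. See [ST] for another proof.

Several transcendental versions are known. Graczyk, Kotus and Świątek [GKS] treated non-recurrent meromorphic functions with bounded singular orbits, and Kotus and Urbański [KU] treated elliptic functions. For entire functions with finitely many critical points and asymptotic values, Okuyama [O] showed that a Cremer cycle or the boundary of a Siegel disc is accumulated by a recurrent critical point or by an asymptotic value. No recurrence is asserted for the latter. The closest earlier work is that of Rempe and van Strien [RvS]. They proved Mañé's theorem for non-recurrent functions whose finite postsingular set is bounded, as well as a local version that also covers exponential maps; see also [Ben].

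The difficulty in general is that the statement about pullbacks is false. A disc pulled back through a logarithmic singularity becomes an unbounded tract. This tract may contain infinitely many points of a second singular orbit, and its further pullbacks can then be branched again and again, even if no singular value is recurrent. To our knowledge, the following has remained open.

**Question 1.1.** Suppose that $f$ has finitely many singular values. Is every Cremer point, and every boundary point of a rotation domain, accumulated by the orbit of a recurrent singular value?

We show that the answer is yes. In fact, the singular value can be chosen so that it returns to itself through its own singularities.

**Definition 1.2.** For $s\in\hat{\mathbb C}$ and $\delta>0$, let $\Sigma_\delta(s)$ be the union of those components of $f^{-1}(D(s,\delta))$ that are *not* mapped conformally onto the spherical disc $D(s,\delta)$. We write
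$$z\to_\delta s\quad\text{if } f^j(z)\in\Sigma_\delta(s)\text{ for some } j\ge0.$$
A singular value $s$ is *strongly recurrent* if $s\to_\delta s$ for every $\delta>0$.

**Theorem 1.3.** *Let $f$ be a transcendental meromorphic function with finitely many singular values. Let $\Gamma$ be a Cremer cycle or a boundary component of a rotation domain. Then there is a strongly recurrent singular value $s\in J(f)$ with $\Gamma\subset\omega(s)$.*

*Remark 1.* A strongly recurrent value satisfies $s\in\omega(s)$. It either is the image of a recurrent critical point or has unbounded orbit (Lemma 5.1).

*Remark 2.* If $f$ has no critical points, as for $\lambda\tan z$ or $\int_0^z e^{p(t)}dt+c$ with $p$ a polynomial, then $s$ is an asymptotic value whose orbit enters arbitrarily small logarithmic tracts over $s$ itself.

**Corollary 1.4.** *Suppose that $f$ has finitely many singular values, and that none of those in $J(f)$ is recurrent. Then every cycle is attracting, parabolic or repelling, and $F(f)$ is a union of attracting and parabolic basins. If moreover all singular values lie in $J(f)$, then $J(f)=\hat{\mathbb C}$.*

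The other two parts of Mañé's theorem also extend. Let $K(f)$ be the union of the sets $\omega(s)$ over all strongly recurrent singular values $s$.

**Theorem 1.5** (Hyperbolic sets). *Suppose that $f$ has finitely many singular values. Let $X\subset J(f)\cap\mathbb C$ be compact, with $f(X)\subset X$ and $X\cap K(f)=\emptyset$. If $X$ contains no critical point and no parabolic periodic point, then $\min_X\|Df^n\|\to\infty$ as $n\to\infty$.*

**Theorem 1.6** (Bounded degree). *Suppose that $f$ has $N<\infty$ singular values, and local degree at most $\Delta$ at every point. Let $x\in J(f)\setminus K(f)$ be neither a parabolic periodic point nor in the orbit closure of an asymptotic value. Then there is a disc $G$ around $x$ such that every component of $f^{-n}(G)$ is simply connected and is mapped properly onto $G$ with degree at most $\Delta^N$. The spherical diameters of these components tend to zero uniformly as $n\to\infty$.*

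Two ingredients of the proof go back to Mañé. One is an induction on the length of a pullback, carried out at all nearby points at once. The other is the observation that pullbacks of a small disc contain no large discs. What is new is that the induction never estimates the diameter or the degree of a pullback. It follows only the hyperbolic radius on which an inverse branch exists, so that critical points and transcendental singularities are treated alike. Section 2 illustrates this for exponential maps, and the general statement is Theorem 4.1.

### Notation

We write $|dz|_\#=2|dz|/(1+|z|^2)$ for the spherical metric. The distance $\operatorname{dist}$, the discs $D(z,r)$ and the norm $\|Df\|$ refer to it. For a hyperbolic domain $\Omega$, the hyperbolic metric (of curvature $-1$), distance and discs are $|dz|_\Omega$, $d_\Omega$ and $B_\Omega(z,r)$.

The set $S(f)$ of *singular values* is the smallest closed subset of $\hat{\mathbb C}$ over whose complement $f$ is a covering map. The orbit of a point includes the point itself, and ends if it reaches $\infty$. The set of limit points of $(f^n(z))$ in $\hat{\mathbb C}$ is $\omega(z)$, and $z$ is *recurrent* if $z\in\omega(z)$.

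We use the basic facts of iteration theory from [Ber]. In particular, $J(f)$ is perfect and repelling periodic points are dense in it. If $S(f)$ is finite, then $f$ has no wandering domains [BKL] and no Baker domains [EL, RS].

## 2. The exponential family

We first present the idea in a known case [RvS], using the elementary lemmas of Section 3 and Lemma 5.2. Nothing later depends on this section.

**Proposition 2.1.** *If $\kappa$ is not recurrent under $f(z)=e^z+\kappa$, then $f$ has no Cremer points.*

*Proof.* Let $x$ be a Cremer point. Choose $\delta\le1$ so that $f^j(\kappa)$ and $f^j(x)$ lie outside $D(\kappa,\delta)$ for all $j\ge1$. Let $U\subset\mathbb C$ be a disc around $x$, so small that no set $f^{-m}(U)$ contains a disc of radius $\delta/100$. If $f^n(z)\in U$, let $r_n(z)$ be the hyperbolic radius of the largest disc in $U$ around $f^n(z)$ on which there is a branch of $f^{-n}$ taking $f^n(z)$ to $z$.

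We claim that $r_n(z)>1$ for $z\in\{\kappa,x\}$, and argue by induction on $n$. Suppose that $r=r_n(z)\le1$. Then the branch is obstructed at a point $f^m(\kappa)$ with $m<n$, at distance $r$ from $f^n(z)$. The corresponding branch $g$ of $f^{-m}$ takes these two points to $\kappa$ and $f^{n-m}(z)$.

The branch $g$ exists on the disc of radius $r$ around $f^n(z)$. By induction, it also extends to the disc of radius $1$ around $f^m(\kappa)$. So it extends to a disc of radius $1/2$ around every point of the geodesic joining the two centres. By Lemma 3.2, the image of this geodesic has spherical length less than $\delta$. It joins $f^{n-m}(z)$ to $\kappa$, which is a contradiction.

Lemmas 3.1 and 3.2 now give $\|Df^n(x)\|\to\infty$ along multiples of the period. This is impossible at a Cremer point. ∎

With several singular values, the claim fails, because one singular orbit may pass arbitrarily close to another singular value. We shall show that such passages account for all obstructions.

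## 3. Estimates on the hyperbolic metric

### Narrow domains

For a simply connected domain $U\subset\hat{\mathbb C}$ and $m\ge0$, set
$$U_m:=f^{-m}(U),\qquad u_m(w):=\operatorname{dist}(w,\hat{\mathbb C}\setminus U_m).$$
Let $0<\eta\le1$. We call $U$ *$\eta$-narrow* if no $U_m$, $m\geq 0$, contains a spherical disc of radius $\eta$. Throughout this section, $U$ is $\eta$-narrow. In particular, $U$ is hyperbolic and $u_m\le\eta$.

**Lemma 3.1.** *If $\Omega\subset U_m$ is a simply connected domain, then*
$$|dz|_\#\le 8u_m\,|dz|_\Omega\ \text{ on }\Omega,\qquad u_m(w')\le e^{8d_\Omega(w,w')}u_m(w)\ \text{ for }w,w'\in\Omega.\tag{3.1}$$
*Moreover, $\varepsilon_m:=\sup_{J(f)}u_m\to0$ as $m\to\infty$.*

*Proof.* Let $w\in\Omega$. Some point outside $\Omega$ lies within distance $1$ of the antipode of $w$. Rotate the sphere so that this point is $\infty$. The shortest arc from $w$ to $\partial\Omega$ has length at most $u_m(w)\le1$, and lies in $\{|z|\le\tan1\}$. Its Euclidean length is therefore at most $2u_m(w)$.

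Koebe's theorem gives $|dz|_\Omega\ge|dz|/(4u_m(w))$ at $w$, and the first inequality follows. The second follows by integration, since $u_m$ is $1$-Lipschitz.

If $\varepsilon_m\not\to0$, then some disc centred in $J(f)$ is mapped into $U$ by infinitely many iterates. These form a normal family by Montel's theorem. This is impossible, since the disc contains a repelling periodic point. ∎

### Radii of inverse branches

Give $U_m$ the metric $|dz|_m:=(f^m)^*|dz|_U$, and let $d_m$ be its path distance. The map $f:U_{m+1}\to U_m$ preserves the lengths of paths.

For $w\in U_m$, let $r_m(w)\in[0,\infty]$ be the supremum of all $t$ for which there is a branch of $f^{-m}$ on $B_U(f^m(w),t)$ taking $f^m(w)$ to $w$. We put $r_m(w)=0$ if there is no such branch. Such a branch maps this disc isometrically onto the $d_m$-disc of radius $t$ around $w$. Hence
$$r_0\equiv\infty,\qquad r_m(f(w))\ge r_{m+1}(w),\qquad r_m(w')\ge r_m(w)-d_m(w,w'),\tag{3.2}$$
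the last whenever $d_m(w,w')<\infty$.

**Lemma 3.2.** *Let $0<t\le1$. If $r_m(w)\ge t$, then*
$$|dz|_\#\le\frac{24\,u_m(w)}{t}\,|dz|_m\quad\text{at }w.$$
*In particular, a path in $U_m$ of length at most $\lambda$, along which $r_m\ge t$, has spherical length at most $24\eta\lambda/t$.*

*Proof.* Let $\Omega$ be the image of $B_U(f^m(w),t)$ under the branch. At $w$ we have $|dz|_\Omega=\coth(t/2)\,|dz|_m\le(3/t)|dz|_m$. Now apply (3.1). ∎

Whenever a point $z\in U_n$ is fixed, we write
$$z_j:=f^{n-j}(z)\in U_j\qquad(0\le j\le n).$$

**Lemma 3.3** (Obstructions). *Let $z\in U_n$ with $r:=r_n(z)<\infty$. Then there are $m<n$, a singular value $s\in U_m$ and a path $\gamma\subset U_m$ of length $r$ from $z_m$ to $s$ such that*

1. *$r_m(z_m)>r$;*
2. *for every $\delta>0$, if $\gamma\subset D(s,\delta)$, then $z_{m+1}\in\Sigma_\delta(s)$.*

*Proof.* Let $m$ be the largest index with $r_m(z_m)>r$. Then $m<n$ and $r_{m+1}(z_{m+1})=r$. If $r=0$, then $z_{m+1}$ is a critical point of $f$, and we take $s=z_m$.

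Otherwise let $B:=B_U(z_0,r)$, and let $g$ and $h$ be the branches of $f^{-m}$ and $f^{-(m+1)}$ on $B$ that take $z_0$ to $z_m$ and $z_{m+1}$. The branch $g$ extends beyond $\overline B$. By the maximality of $r$ and compactness, there is $y\in\partial B$ such that $h$ does not extend to a neighbourhood of $y$ as a solution of $f\circ h=g$. Let $s:=g(y)$, and let $\gamma$ be the image under $g$ of the geodesic from $z_0$ to $y$.

Given $\delta>0$, choose a small disc $B'$ around $y$ with $g(B')\subset D(s,\delta)$. The connected set $h(B\cap B')$ lies in one component $V$ of $f^{-1}(D(s,\delta))$. If $f:V\to D(s,\delta)$ were conformal and onto, then $h$ would extend to $B'$. So $V\subset\Sigma_\delta(s)$. As $\delta$ is arbitrary, $s\in S(f)$.

If $\gamma\subset D(s,\delta)$, then $h$ maps the entire half-open geodesic $[z_0,y)$ into $V$. Hence $z_{m+1}\in V$. ∎

## 4. Statement and proof of the main result

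Fix an integer $N\ge1$ and $\delta\in(0,1]$, and set
$$L:=2^{N+2},\qquad \rho_0:=L^{-N},\qquad \eta:=\delta\rho_0/100.$$
In this section we write $\to$ for $\to_\delta$.

Let $T(U)$ be the set of singular values whose orbits meet $U$. A *chain* in $T(U)$ is a finite sequence $s_1\to s_2\to\dots\to s_j$ of elements of $T(U)$, with repetitions allowed. Let $\ell(U)$ be the supremum of the numbers $j$ that occur, with $\ell(U)=0$ if $T(U)=\emptyset$. We call a simply connected domain $U$ *$(N,\delta)$-admissible* if it is $\eta$-narrow and $\ell(U)\le N$.

Our main technical result says that an inverse branch can be obstructed at a small scale only for one reason. The orbit must pass through a singularity, over a singular value whose own inverse branch exists on a larger scale.

**Theorem 4.1.** *Let $U$ be $(N,\delta)$-admissible, let $z\in U_n$ and let $0\le k\le N$. Suppose that there is no sequence $z\to s_1\to\dots\to s_{k+1}$ with all $s_i\in T(U)$. If $\rho>0$ satisfies*
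$$r_n(z)\le\rho\le L^{-k},$$
*then there are $m<n$, a singular value $s\in U_m$ and a number $\sigma\in[\rho,L^k\rho]$ such that*
$$d_m(z_m,s)\le\sigma,\qquad r_m(s)\ge2^{N+1-k}\sigma,\qquad z_{m+1}\in\Sigma_\delta(s).\tag{4.1}$$

*Remark 1.* The hypothesis on sequences always holds for $k=N$. For $k=0$, the conclusion contradicts that hypothesis, so the theorem says that $r_n(z)>1$.

*Remark 2.* The set $S(f)$ need not be finite here.

*Proof.* We use induction on $n$, for all $z$, $k$ and $\rho$ simultaneously. For $n=0$ there is nothing to prove, as $r_0\equiv\infty$. We shall twice use the following consequence of connectedness:

$(*)$ If a path ends in $\Sigma_\delta(s)$ and $f$ maps it into $D(s,\delta)$, then the whole path lies in $\Sigma_\delta(s)$.

Let $r:=r_n(z)\le\rho$. Lemma 3.3 provides $m_1<n$, a singular value $v_1\in U_{m_1}$ and a path $\gamma_1$ of length $r$ from $z_{m_1}$ to $v_1$. At this point we know nothing about the position of $v_1$ in a chain. We first replace it by a singular value that the orbit of $z$ actually approaches.

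**Claim.** *There are $m_2<n$, a singular value $v_2\in U_{m_2}$ and a path $\gamma\subset U_{m_2}$ of length at most $2\rho$ from $z_{m_2}$ to $v_2$, such that $z_{m_2+1}\in\Sigma_\delta(v_2)$.*

*Proof of the claim.* Set $\tau:=\rho_0\rho\le L^{-N}$. There are two cases.

*Case (i): $r_{m_1}(v_1)>\tau$.* Put $m_2:=m_1$ and $v_2:=v_1$, and let $\gamma_2$ be the constant path at $v_1$.

*Case (ii): $r_{m_1}(v_1)\le\tau$.* Apply the induction hypothesis to $v_1\in U_{m_1}$, with $N$ and $\tau$ in place of $k$ and $\rho$. We obtain $m_2<m_1$, a singular value $v_2\in U_{m_2}$ and $\sigma_2\in[\tau,\rho]$ with
$$d_{m_2}(f^{m_1-m_2}(v_1),v_2)\le\sigma_2,\qquad r_{m_2}(v_2)\ge2\sigma_2,\qquad f^{m_1-m_2-1}(v_1)\in\Sigma_\delta(v_2).$$
Let $\gamma_2$ be the $d_{m_2}$-geodesic from $f^{m_1-m_2}(v_1)$ to $v_2$.

In both cases, $\gamma_2$ has length at most $\rho$, and $r_{m_2}\ge\tau$ along it by (3.2).

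Now consider the path $f^{m_1-m_2}(\gamma_1)$, which runs from $z_{m_2}$ to the initial point of $\gamma_2$. We have $r_{m_2}>r$ at its start and $r_{m_2}\ge\tau$ at its end. So, at arclength $t\in[0,r]$ along it, (3.2) gives
$$r_{m_2}\ge\max\{r-t,\ \tau-(r-t)\}\ge\tau/2.$$

Let $\gamma$ be this path followed by $\gamma_2$. It has length at most $2\rho$. By Lemma 3.2, its spherical length is at most
$$24\eta\cdot\frac{2\rho}{\tau/2}=\frac{96\eta}{\rho_0}<\delta.$$
Hence $\gamma\subset D(v_2,\delta)$. In case (i), Lemma 3.3(2) gives $z_{m_2+1}\in\Sigma_\delta(v_2)$. In case (ii), the same conclusion follows from $(*)$, applied to $f^{m_1-m_2-1}(\gamma_1)$. △

By the claim, $z\to v_2$ and $v_2\in T(U)$. Thus $k\ge1$, and $v_2$ satisfies the hypothesis on sequences with $k-1$ in place of $k$. Set
$$\rho':=2^{N+2-k}\rho,\qquad\text{so that}\qquad 2\rho\le\rho'\le L\rho/2.$$
If $r_{m_2}(v_2)\ge\rho'$, then (4.1) holds with $m=m_2$, $s=v_2$ and $\sigma=2\rho$.

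Otherwise $r_{m_2}(v_2)<\rho'\le L^{-(k-1)}$, and we apply the induction hypothesis to $v_2\in U_{m_2}$ with $k-1$ and $\rho'$. This gives $m<m_2$, a singular value $s\in U_m$ and $\sigma'\in[\rho',L^{k-1}\rho']$ with
$$d_m(f^{m_2-m}(v_2),s)\le\sigma',\qquad r_m(s)\ge2^{N+2-k}\sigma',\qquad f^{m_2-m-1}(v_2)\in\Sigma_\delta(s).$$
Put $\sigma:=2\sigma'$. Then $\rho\le\sigma\le L^k\rho\le1$ and $r_m(s)\ge2^{N+1-k}\sigma\ge2\sigma$.

The path $f^{m_2-m}(\gamma)$, followed by the geodesic to $s$, joins $z_m$ to $s$ and has length at most $2\rho+\sigma'\le\sigma$. Hence $d_m(z_m,s)\le\sigma$, and $r_m\ge\sigma$ along this path. Its spherical length is at most $24\eta<\delta$ by Lemma 3.2. Applying $(*)$ to $f^{m_2-m-1}(\gamma)$, we obtain $z_{m+1}\in\Sigma_\delta(s)$. This proves (4.1). ∎

The following form of the theorem is suited to a second induction, on $\ell(U)$.

**Corollary 4.2.** *Let $U$ be $(N,\delta)$-admissible, and let $z\in U_n$ with $r_n(z)\le\rho_0$. Then there are $m<n$ and $s\in T(U)$ with the following properties.*

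1. *The branch of $f^{-m}$ taking $z_0$ to $z_m$ maps $B_U(z_0,\rho_0/2)$ conformally onto a domain $\Omega\subset D(s,\delta)$.*
2. *Let $V$ be the component of $f^{-1}(\Omega)$ containing $z_{m+1}$. Then every simply connected domain $U'\subset V$ is $(N,\delta)$-admissible, with $T(U')\subset T(U)$ and $\ell(U')<\ell(U)$.*

*Proof.* Apply Theorem 4.1 with $k=N$ and $\rho=\rho_0$. Then $r_m\ge\sigma\ge\rho_0$ on the geodesic from $z_m$ to $s$. By Lemma 3.2, $\operatorname{dist}(z_m,s)\le24\eta$, and every point of $\Omega$ is within distance $24\eta$ of $z_m$. This proves (1).

It follows that $V\subset\Sigma_\delta(s)\cap U_{m+1}$. So $U'$ is $\eta$-narrow and $T(U')\subset T(U)$. Every $v\in T(U')$ satisfies $v\to s$. Hence appending $s$ to a chain in $T(U')$ gives a chain in $T(U)$, and $\ell(U')<\ell(U)$. ∎

## 5. Application to functions with finitely many singular values

### Recurrence of singular values

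**Lemma 5.1.**

1. *If $\delta'<\delta$, then $\Sigma_{\delta'}(s)\subset\Sigma_\delta(s)$.*
2. *If $X\subset\mathbb C$ is compact and contains no critical point, then, for all small $\delta$, it is disjoint from every $\Sigma_\delta(s)$.*
3. *The relation "$s\to_\delta s'$ for all $\delta>0$" is transitive.*
4. *If $s$ is strongly recurrent, then $s$ is recurrent and $\omega(s)$ is the closure of its orbit. If this orbit is bounded, then $s=f(c)$ for a recurrent critical point $c$.*

*Proof.* Part (1) is immediate. For (2), choose $\delta$ so that, for every $w\in X$, the local inverse of $f$ taking $f(w)$ to $w$ is defined on $D(f(w),2\delta)$.

For (3), suppose that $f^j(s')\in\Sigma_\delta(s'')$. This set is open, so $f^j$ maps some disc $D(s',\delta')$ into it. If $s\to_{\delta'}s'$, then the orbit of $s$ enters this disc, and so $s\to_\delta s''$.

For (4), the orbit of $s$ enters every neighbourhood of $s$ at a positive time. So $s$ is recurrent, and its whole orbit lies in $\omega(s)$. Suppose that the orbit is bounded. Choose points $w_i\in\Sigma_{1/i}(s)$ on it, and let $c$ be a limit point of $(w_i)$. Then $f(c)=s$, and $c$ is critical by (1) and (2). Also $c\in\omega(s)=\omega(c)$. ∎

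We call $x\in J(f)$ a *Mañé point* if the following two conditions hold.

* **(M1)** No subsequence of $(f^n)$ converges uniformly to the constant $x$ on a non-empty open set.
* **(M2)** There are a neighbourhood $U^0$ of $x$, a number $\delta_0>0$ and an integer $N\ge1$ such that $T(U^0)$ contains no sequence $s_0\to_{\delta_0}s_1\to_{\delta_0}\dots\to_{\delta_0}s_N$.

**Lemma 5.2.**

1. *If $x$ satisfies (M1) and $0<\eta\le1$, then all small discs around $x$ are $\eta$-narrow. Consequently, if $x$ is a Mañé point and $\delta\le\min(\delta_0,1)$, then all small discs around $x$ are $(N,\delta)$-admissible.*
2. *If $S(f)$ is finite, then every point of $J(f)$ that is not a parabolic periodic point satisfies (M1). If it also lies outside $K(f)$, then it is a Mañé point, with $N=\#S(f)$.*

*Proof.* (1) Suppose that, for each $i$, some iterate $f^{m_i}$ maps a disc of radius $\eta$ into $D(x,1/i)$. Along a subsequence, $f^{m_i}\to x$ uniformly on a fixed disc of radius $\eta/2$. No iterate is constant, so $m_i\to\infty$. This contradicts (M1). The second statement follows from Lemma 5.1(1).

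(2) An open set as in (M1) contains no repelling periodic point, so it lies in $F(f)$. There are no wandering domains and no Baker domains. Hence every constant limit function on a Fatou component is an attracting or parabolic periodic point. This proves (M1).

The set $K(f)$ is closed, and contains the orbits of all strongly recurrent singular values. Choose $U^0$ disjoint from it. By Lemma 5.1(1) and the finiteness of $S(f)$, there is $\delta_0$ such that, for $s,s'\in S(f)$, the relation $s\to_{\delta_0}s'$ implies $s\to_\delta s'$ for all $\delta$. A sequence as in (M2) would contain some value twice. By Lemma 5.1(3), this value would be strongly recurrent, which is impossible for an element of $T(U^0)$. ∎

### Expansion

**Proposition 5.3.** *Let $X\subset J(f)\cap\mathbb C$ be compact and forward invariant, with no critical points. If $x\in X$ is a Mañé point, then it has a neighbourhood $U'$ such that*
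$$\inf\{\|Df^n(z)\|:z\in X,\ f^n(z)\in U'\}\to\infty\qquad(n\to\infty).$$

*Proof.* Choose $\delta$ so small that $X$ meets no set $\Sigma_\delta(s)$ and $x$ has an $(N,\delta)$-admissible neighbourhood $U$. Let $z\in X\cap U_n$. There is no $s$ with $z\to_\delta s$, so Theorem 4.1 with $k=0$ gives $r_n(z)>1$. By Lemma 3.2,
$$|dz|_\#\le24\,\varepsilon_n\,|dz|_n\quad\text{at }z.$$
On a neighbourhood $U'\Subset U$ of $x$, the metric $|dz|_U$ is at most a constant multiple of the spherical metric. Since $\varepsilon_n\to0$, the claim follows. ∎

*Proof of Theorem 1.5.* By Lemma 5.2, every point of $X$ is a Mañé point. Cover $X$ by finitely many neighbourhoods as in Proposition 5.3. ∎

### Rotation domains

We need the following fact [H, Bo]. *If $\Omega\subset\hat{\mathbb C}$ is a domain and $V$ is a component of $f^{-1}(\Omega)$, then $\Omega\setminus f(V)$ has at most two points.* When $S(f)$ is finite, path lifting shows directly that $f(V)\supset\Omega\setminus S(f)$, which is enough for our purposes.

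**Proposition 5.4.** *An $(N,\delta)$-admissible domain does not meet the boundary of a rotation domain.*

*Proof.* Let $R$ be the union of a cycle of rotation domains, so that $f:R\to R$ is a conformal bijection. Suppose that some $(N,\delta)$-admissible domain $U$ contains a point $x\in\partial R$, and choose $U$ with $\ell(U)$ minimal. Pick $y\in R\cap U$ with $d_U(x,y)<\rho_0/2$. Let $y_n\in R$ be the point with $f^n(y_n)=y$.

Suppose first that $r_n(y_n)>\rho_0$ for all $n$. Let $g_n$ be the corresponding branches on $B:=B_U(y,\rho_0)$. Since $g_n(x)\in J(f)$, applying (3.1) to $g_n(B)$ gives
$$u_n(y_n)\le e^{8d_B(x,y)}\,\varepsilon_n\to0.$$
On the other hand, the $y_n$ lie in a compact subset of $R$, near which the iterates are equicontinuous. So there is $c>0$ with $f^n(D(y_n,c))\subset U$ for all $n$. Thus $u_n(y_n)\ge c$, a contradiction.

Hence $r_n(y_n)\le\rho_0$ for some $n$. Let $m$, $\Omega$ and $V$ be as in Corollary 4.2, applied to $z=y_n$. The domain $\Omega$ contains a preimage of $x$, and therefore infinitely many points of $J(f)$. By the fact above, $V$ meets $J(f)$. It also contains $y_{m+1}\in R$, so it meets $\partial R$. A small disc $U'\subset V$ around a point of $\partial R$ is admissible with $\ell(U')<\ell(U)$. This contradicts the choice of $U$. ∎

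*Proof of Theorem 1.3.* By Proposition 5.3, applied to its cycle, a Cremer point is not a Mañé point. By Lemma 5.2, it lies in $\omega(s)$ for some strongly recurrent $s$. The whole cycle then lies in $\omega(s)$.

Now let $\Gamma$ be a boundary component of a rotation domain of period $p$. By Proposition 5.4 and Lemma 5.2, every point of $\Gamma$ is either a parabolic periodic point or belongs to $K(f)$. The former points are countable, $\Gamma$ is a non-degenerate continuum, and $K(f)$ is closed. Hence $\Gamma\subset K(f)$.

It remains to find a single $s$. Let $\varphi$ be the linearising map, defined on a disc or a round annulus, and let $C$ be the boundary circle that corresponds to $\Gamma$. For almost every $\zeta\in C$, the radial limit $\varphi(\zeta)$ exists and avoids the countable backward orbit of $\infty$ (see [P]). For such $\zeta$,
$$f^p(\varphi(\zeta))=\varphi(e^{2\pi i\alpha}\zeta),$$
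where $\alpha$ is the irrational rotation number.

So each set $\{\zeta\in C:\varphi(\zeta)\in\omega(s)\}$ is invariant under the rotation up to a null set. By ergodicity, it has zero or full measure. Finitely many of these sets, with $s$ strongly recurrent, cover almost all of $C$, so one has full measure. Every non-empty relatively open subset of $\Gamma$ has positive harmonic measure, and $\omega(s)$ is closed. Hence $\Gamma\subset\omega(s)$.

Finally, a recurrent point of $F(f)$ is an attracting periodic point or lies in a rotation domain. Its $\omega$-limit set is then contained in $F(f)$. So in both cases $s\in J(f)$. ∎

Corollary 1.4 follows from the classification of periodic Fatou components, together with the fact that every cycle of attracting or parabolic basins contains a singular value.

### Pullbacks of bounded degree

We use an elementary fact about a proper holomorphic map $b$ of degree at most $\Delta$ between hyperbolic simply connected domains. *If a set $G$ has hyperbolic diameter at most $t$, then each component of $b^{-1}(G)$ has hyperbolic diameter at most $\psi(t)<\infty$, where $\psi$ depends only on $\Delta$ and $\psi(t)\to0$ as $t\to0$.* Indeed, a Blaschke product of degree at most $\Delta$ can have modulus at most $\varepsilon<1$ only within pseudo-hyperbolic distance $\varepsilon^{1/\Delta}$ of one of its zeros.

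*Proof of Theorem 1.6.* By Lemma 5.2, $x$ has an $(N,\delta)$-admissible neighbourhood $U$. We may assume that $T(U)$ contains no asymptotic value, and that $\delta$ is smaller than the distance between any two singular values.

**Claim.** *For $0\le j\le N$ there is $t_j>0$ with the following property. Let $U'$ be $(N,\delta)$-admissible, with $T(U')\subset T(U)$ and $\ell(U')\le j$. Let $G\subset U'$ be a simply connected domain of $d_{U'}$-diameter at most $t_j$. Then each component $W$ of $f^{-n}(G)$ is simply connected, and $f^n:W\to G$ is proper of degree at most $\Delta^j$.*

*Proof of the claim.* We use induction on $j$, and always take $t_j<\rho_0/4$. Pick $z\in W$, and define $r_n$ with respect to $U'$. If $r_n(z)>\rho_0$, then $f^n:W\to G$ is conformal. For $j=0$ this is the only possibility, by Corollary 4.2.

Otherwise let $m$, $s$, $\Omega$ and $V$ be as in that corollary. The only singular value that $\Omega$ can contain is $s$, which is not an asymptotic value. So $V$ is simply connected, and
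$$f^{m+1}:V\to B_{U'}(z_0,\rho_0/2)$$
is proper of degree at most $\Delta$. Moreover, $V$ is admissible, with $T(V)\subset T(U)$ and $\ell(V)\le j-1$.

Let $G'\subset V$ be the component of $f^{-(m+1)}(G)$ containing $z_{m+1}$. It is simply connected, and is mapped properly onto $G$ with degree at most $\Delta$. Its $d_V$-diameter is at most $t_{j-1}$, provided that $t_j$ is small in terms of $\Delta$, $\rho_0$ and $t_{j-1}$. Since $W$ is a component of $f^{-(n-m-1)}(G')$, the claim follows by induction. △

Choose discs $G\Subset\tilde G\subset U$ around $x$, with $\tilde G$ of $d_U$-diameter at most $t_N$. The claim gives the assertions about connectivity and degree, for both discs.

A component $W$ of $f^{-n}(G)$ lies in a component $\tilde W$ of $f^{-n}(\tilde G)$. Its $d_{\tilde W}$-diameter is at most a constant $M$ independent of $n$ and $W$. It also contains a preimage of $x$, which belongs to $J(f)$. By (3.1), the spherical diameter of $W$ is at most $16Me^{8M}\varepsilon_n$, and this tends to zero. ∎

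## 6. Further results

### Infinitely many singular values

The finiteness of $S(f)$ was not used in Theorem 4.1, Lemma 5.2(1) or Propositions 5.3 and 5.4. We have therefore also proved the following.

**Theorem 6.1.** *Let $f$ be any transcendental meromorphic function. A Mañé point of $f$ is not a Cremer point and does not lie on the boundary of a rotation domain. If $X\subset\mathbb C$ is a compact forward invariant set of Mañé points that contains no critical point, then $\min_X\|Df^n\|\to\infty$.*

Condition (M2) holds at $x$ whenever some neighbourhood of $x$ meets the orbits of only finitely many singular values, none of them strongly recurrent. The proof is that of Lemma 5.2(2). It also holds at every point, with $N=1$, if $S(f)$ has positive spherical distance from $\bigcup_{n\ge1}f^n(S(f))$.

### Several cycles

Theorem 1.3 provides a strongly recurrent singular value for each Cremer cycle and each boundary component of a rotation domain. Our argument does not show that distinct cycles can be assigned distinct strongly recurrent values, and we leave this question open.
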